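\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\GG}{\mathcal G}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\DE}{\Delta_{\mathcal E}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\Om}{\Omega}
\newcommand{\del}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dvb}{\overline{\operatorname{div}}\,}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title{\bf Prepotential, 7--Brane Positions\\ and $F$-Theory on a Generic $K3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the holomorphic prepotential of the heterotic string on $T^2$
from the dual elliptic $K3$ surface, with all 18 moduli switched on and
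with no restriction on the type IIB coupling. We prove that its covariant
five-point coupling is a finite sum over pairs of 7--branes,
$\sum_{i<j}r_ir_j(dz_i-dz_j)^5/(z_i-z_j)$, whose weights $r_i$ are read off
from the Weierstra\ss\ equation. Mutually local and mutually non-local
branes enter in the same way. An area integral, followed by
differentiations, then gives the whole one-loop $F^4$ tensor of the 18
vector multiplets, including its non-harmonic part. The five-point formula
extends to all loci of enhanced gauge symmetry. It reproduces the known
results for $E_8\times E_8$ and $SO(8)^4$, and it computes the five-point
coupling of the CHL string from a $K3$ with a frozen singularity.
\end{abstract}

\section{Introduction}

The duality between the heterotic string on $T^2$ and $F$-theory on an
elliptic $K3$ \cite{Vafa} predicts that certain loop amplitudes can be
computed from classical geometry. The natural candidates are the $F^4$
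couplings, which are BPS-saturated and believed to be exact at one loop on
the heterotic side \cite{BFKOV}.

Lerche and Stieberger \cite{LS} found that the couplings in the sector of
the torus moduli derive from a holomorphic prepotential. They also wrote
down its extension to all 18 moduli $Z=(T,U,\vec V)$. In a given chamber,
and up to a quintic polynomial, it is
\begin{equation}\label{prep}
\GG(Z)=-\frac{i}{(2\pi)^5}
\sum_{\substack{\lambda\in\Lambda_{1,17}\\ \lambda\cdot\im Z>0}}
c(\lambda^2/2)\,\mathrm{Li}_5\big(e^{2\pi i\lambda\cdot Z}\big),
\qquad \eta^{-24}=\sum_{n\ge-1}c(n)q^n ,
\end{equation}
where $Z^2=2TU-\vec V^2$. On the $F$-theory side they obtained couplings of
the $SO(8)^4$ model from Green's functions on a torus. They left open the
problem of obtaining (\ref{prep}) directly from the $K3$ surface.

The main obstacle is that generic 7--branes are mutually non-local, and
later tests have stayed on small sub-spaces of the moduli space. In
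\cite{LSW1}, couplings of one-parameter families with constant IIB coupling
$\tau_s$ were expressed through inhomogeneous Picard--Fuchs equations, with
some coefficients matched to the heterotic answer. In \cite{LSW2}, which is
the work closest to ours, such equations were found for $\GG(T,U)$ at
$\vec V=0$. Their sources were inferred from the heterotic result, and were
conjectured to come from a five-fold fibered by $\mathrm{Sym}^2(K3)$; see
\cite{Lerche} for a review. The $SO(8)^4$ model has been studied further by
duality \cite{KOP} and by instanton calculus \cite{Billo}. Recent work
\cite{Sakai,CMW} treats families with ten moduli, but concerns the duality
map and not the couplings.

In this paper we solve the problem on the full moduli space. Consider
\begin{equation}\label{weier}
y^2=x^3+f(z)x+g(z),\qquad \DE=4f^3+27g^2,\qquad
\Om=\frac1{2\pi i}\,\frac{dx\wedge dz}{y},
\end{equation}
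with $f$ and $g$ of degrees 8 and 12. The periods of $\Om$ are
$\varpi_0\,(1,Z,-\frac12Z^2)$. The 7--branes sit at the zeros
$z_1,\dots,z_{24}$ of $\DE$, and we give them the weights
\begin{equation}\label{weights}
r_i=-\frac{2f(z_i)}{9g(z_i)} .
\end{equation}
Let a dot denote any first order variation of $f$ and $g$. We will show that
\begin{equation}\label{metric}
\sum_i r_i\,\dot z_i^2=-\varpi_0^2\,\dot Z^2 ,
\end{equation}
and we call the variation \emph{null} if this quantity vanishes. Our main
result is that for every null variation
\begin{equation}\label{main}
\boxed{\ -2\pi i\,\varpi_0^4\;\GG_{abcde}\,
\dot Z^a\dot Z^b\dot Z^c\dot Z^d\dot Z^e
=\sum_{i<j}r_ir_j\,\frac{(\dot z_i-\dot z_j)^5}{z_i-z_j}\ }
\end{equation}
where $\GG_{abcde}=\del_a\cdots\del_e\GG$. The quintic polynomial in $\GG$
is the one fixed by the one-loop integral.

Null variations select the traceless part of $\GG_{abcde}$, which is the
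part that is covariant under duality. In the $T,U$ sector it consists of
$\GG_{TTTTT}$ and $\GG_{UUUUU}$. No instanton number is lost by this
restriction: the mode $e^{2\pi i\lambda\cdot Z}$ of $\GG$ is just
multiplied by $(2\pi i\lambda\cdot\dot Z)^5$, and no $\lambda\neq0$ is
orthogonal to all null vectors. Thus (\ref{main}) determines every term of
the series (\ref{prep}).

We then go beyond the holomorphic couplings and recover the complete
one-loop tensor $\Delta_{abcd}$ from the right-hand side of (\ref{main}),
with no constant of integration; see (\ref{disc}) and (\ref{traces}). We
also extend (\ref{main}) to the loci of enhanced gauge symmetry, in
(\ref{planes}), and to the CHL string.

The proof compares modular properties and poles, a strategy familiar from
the three-point couplings in four dimensions \cite{fourd}. Section 2
characterizes the heterotic coupling in this way, by standard methods. The
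new ingredient is the sum over pairs, which is analyzed in section 3. We
conclude in section 4, and give two estimates in the Appendices.

\section{Heterotic Computation of Five-Point Couplings in $d=8$}

\subsection{One-Loop Integrals and Ward Identities}

Let $\Lambda$ be the even self-dual lattice of signature $(2,18)$. We use
the signs of $K3$ cohomology, so roots have $\delta^2=-2$. Let $\DD$ be one
component of the cone
$\{\Om\in\Lambda\otimes\CC:\Om^2=0,\ \Om\cdot\bar\Om>0\}$, and let $\Gamma$
be the group of automorphisms of $\Lambda$ that preserve it. The 18 vector
multiplets are labelled by the space $H_\Om$ of vectors orthogonal to $\Om$
and $\bar\Om$. We put $\Om^\vee=\bar\Om/(\Om\cdot\bar\Om)$ and, for
$p\in\Lambda$,
\[
m=p\cdot\Om,\qquad m^\vee=p\cdot\Om^\vee,\qquad M_p^2=mm^\vee,\qquad
\|p\|^2=4M_p^2-p^2 .
\]
Here $M_p$ is the BPS mass and $\|p\|^2$ is positive definite. Define
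\[
\langle P\rangle=\frac1{\eta^{24}}\sum_{p\in\Lambda}P(p)\,q^{-p^2/2}E,
\qquad E=e^{-4\pi\tau_2mm^\vee},\qquad q=e^{2\pi i\tau}.
\]
For $u\in H_\Om$ we need the Hermite polynomials
\[
P_n=\exp\big(\tfrac12\gamma\,\del_X^2\big)X^n,\qquad
X=p\cdot u,\qquad \gamma=\frac{u^2}{4\pi\tau_2}.
\]
They obey $\del_XP_n=nP_{n-1}$ and $\del_\gamma P_n=\binom n2P_{n-2}$. The
function $\tau_2\langle P_n\rangle$ has modular weight $n-4$
\cite[Theorem 4.1]{Borcherds}. In a convenient normalization, the one-loop
$F^4$ coupling \cite{LS,LSWY,BCP} and the associated five-point coupling are
\begin{equation}\label{integrals}
\Delta(\Om;u)\equiv\Delta_{abcd}u^au^bu^cu^d
=\int\frac{d^2\tau}{\tau_2}\,\langle P_4\rangle,\qquad
Y(\Om;u)=2\pi\int d^2\tau\,\langle m^\vee P_5\rangle .
\end{equation}
The integrals run over the fundamental domain, with
$d^2\tau=d\tau_1d\tau_2$.

For $\tau_2>1$ one integrates over $\tau_1$ first, which replaces
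$\eta^{-24}q^{-p^2/2}$ by $c(p^2/2)$. Since $c(n)e^{-2\pi n}$ is bounded,
\begin{equation}\label{bound}
c(p^2/2)\,E\le C\,e^{-\pi\tau_2\|p\|^2}\qquad(p^2\ge0,\ \tau_2\ge1).
\end{equation}
The term $p=0$ is integrable, because $P_4=3\gamma^2$ there. Hence
$\Delta$ and $Y$ are smooth away from the hyperplanes $\delta\cdot\Om=0$,
on which a root becomes massless.

For $\xi\in H_\Om$, the holomorphic and anti-holomorphic covariant
derivatives act by
\[
\nabla_\xi(\Om,\Om^\vee,u)=\big(\xi,\,0,\,-(u\cdot\xi)\Om^\vee\big),\qquad
\bar\nabla_\xi(\Om,\Om^\vee,u)=\big(0,\,\xi,\,-(u\cdot\xi)\Om\big).
\]
Let $\del_\xi$ be the derivative with respect to $u$ in the direction
$\xi$, so that
\[
\del_\xi P_n=n\Big[(p\cdot\xi)P_{n-1}
+(n-1)\frac{u\cdot\xi}{4\pi\tau_2}P_{n-2}\Big].
\]
Direct differentiation gives
\begin{align*}
\nabla_\xi(P_4E)&=-\tfrac45\pi\tau_2\,m^\vee(\del_\xi P_5)E,\\
\bar\nabla_\xi(m^\vee P_5E)
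&=\big[(p\cdot\xi)(1-4\pi\tau_2mm^\vee)P_5-5(u\cdot\xi)mm^\vee P_4\big]E\\
&=\del_{\tau_2}\big[\tfrac16\tau_2(\del_\xi P_6)E\big]
+\tfrac52\gamma\,(\del_\xi P_4)E .
\end{align*}
After the sum over $p$, the first term of the last line is a multiple of
$\del_{\bar\tau}\big(\tau_2\langle\del_\xi P_6\rangle\big)$. The function
in parentheses has weight two, and its $\tau_1$ average tends to zero at
the cusp. So this term integrates to zero, and
\begin{equation}\label{ward}
\nabla_\xi\Delta=-\tfrac25\,\del_\xi Y,\qquad
\bar\nabla_\xi Y=\tfrac54\,u^2\,\del_\xi\Delta .
\end{equation}
This is a first order form of the Ward identities of \cite{LSWY,BCP}.

\subsection{Poles and Uniqueness}

A null direction at $\Om$ is a vector $v$ with $v\cdot\Om=v^2=0$. We define
$Y(\Om;v)$ by inserting $u=v-(v\cdot\Om^\vee)\Om$ in (\ref{integrals}).
Then $u^2=0$, and (\ref{ward}) says that $Y(\Om;v)$ is holomorphic. By
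construction it has the following property:
\begin{itemize}
\item[(a)] It is $\Gamma$-invariant, depends on $v$ only modulo $\Om$, and
is homogeneous of degree $5$ in $v$ and of degree $-1$ in $\Om$.
\end{itemize}
In the region $\tau_2>1$, a pair of roots $\pm\delta$ contributes
$(\delta\cdot u)^5e^{-4\pi M_\delta^2}/(\delta\cdot\Om)$ to $Y$. This
differs from $(\delta\cdot v)^5/(\delta\cdot\Om)$ by a smooth function,
which vanishes when $\delta\cdot v=\delta\cdot\Om=0$. Therefore:
\begin{itemize}
\item[(b)] Near any $\Om_0\in\DD$,
\begin{equation}\label{poles}
Y(\Om;v)=\sum_{\pm\delta\,\perp\,\Om_0}
\frac{(\delta\cdot v)^5}{\delta\cdot\Om}+\text{holomorphic},
\end{equation}
with one term for each pair of massless roots.
\end{itemize}
If $v$ is orthogonal to these roots, the value of the holomorphic part at
$\Om_0$ is the integral (\ref{integrals}) evaluated directly at $\Om_0$.
This is what we mean by $Y$ on a locus of enhanced gauge symmetry.

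Properties (a) and (b) determine $Y$. To see this we use the first
vanishing theorem of Ma \cite{Ma}, in the following special case. For a
lattice of signature $(2,n)$ with $n\ge5$, and any finite index subgroup of
its duality group, a holomorphic modular form of weight $k$ with values in
traceless symmetric tensors of rank $s\ge1$ on $\Om^\perp/\Om$ vanishes if
$k<s+n/2-1$. A traceless tensor is the same as a homogeneous polynomial on
the null cone, so the theorem reads:
\begin{itemize}
\item[(V)] Let $h(\Om;v)$ be holomorphic and duality invariant, for null
$v$ modulo $\Om$. If it has degree $s\ge1$ in $v$ and degree $-k$ in $\Om$,
with $k<s+n/2-1$, then $h=0$.
\end{itemize}
We will need $(s,k)=(5,1)$ and $(2,0)$.

\subsection{The Prepotential}

We now verify that $Y$ is the fifth derivative of (\ref{prep}). Write
$\Lambda=\Lambda_{1,17}\oplus\ZZ e_+\oplus\ZZ e_-$ with $e_\pm^2=0$ and
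$e_+\cdot e_-=1$, and take
\[
\Om=Z+e_--\tfrac12Z^2e_+,\qquad v=\dot Z-(Z\cdot\dot Z)e_+,\qquad
\dot Z^2=0 .
\]
Let $\im Z$ lie in a Weyl chamber, with $(\im Z)^2$ large. Assume first
that $\dot Z\cdot\im Z=0$, so that $v\in H_\Om$.

We use the method of orbits \cite{orbits,Borcherds}. Write
$p=\lambda+ne_++n'e_-$ and Poisson resum $n$ into $l$. Then $(n',l)$ is a
doublet of $SL(2,\ZZ)$. The term $(0,0)$ does not depend on $\re Z$. The
other terms unfold to the terms $(0,l)$, $l\neq0$, integrated over the
strip. For these, $p\cdot v=\lambda\cdot\dot Z$ and $m=s+ib$, where
$s=n+\lambda\cdot\re Z$ and $b=\lambda\cdot\im Z$. With
$A=2\tau_2/(\im Z)^2$, the coefficient of
$c(\lambda^2/2)(\lambda\cdot\dot Z)^5e^{2\pi il\lambda\cdot\re Z}$ is
\begin{align*}
2\pi\int_0^\infty\! d\tau_2\int ds\,e^{-2\pi ils}\,m^\vee E
&=-\frac{i\pi}2\int_0^\infty\frac{dA}{\sqrt A}\Big(b+\frac lA\Big)
e^{-\pi l^2/A-\pi Ab^2}\\
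&=-\frac{i\pi}2\,(\mathrm{sgn}\,b+\mathrm{sgn}\,l)\,e^{-2\pi|lb|}.
\end{align*}
Summing over $\lambda$ and $l$, we get
\begin{equation}\label{fourier}
Y=Y^{(0)}-2\pi i\sum_{\lambda\cdot\im Z>0}c(\lambda^2/2)\,
(\lambda\cdot\dot Z)^5\,
\frac{e^{2\pi i\lambda\cdot Z}}{1-e^{2\pi i\lambda\cdot Z}},
\end{equation}
with $Y^{(0)}$ independent of $\re Z$.

For general null $\dot Z$, let (\ref{fourier}) define $Y^{(0)}$. It is
holomorphic and periodic in $Z$, so its Fourier coefficients are quintic
polynomials in $\dot Z$. The coefficients of the non-zero modes vanish
whenever $\dot Z$ is orthogonal to some point of the chamber. Such $\dot Z$
fill an open part of the null cone, so these coefficients vanish
identically. Thus $Y^{(0)}$ is a constant quintic in $\dot Z$, and it
defines the polynomial part of $\GG$. Restoring the scale $\varpi_0$ of
$\Om$ by (a), we have
\begin{equation}\label{YG}
Y(\Om;\dot\Om)=-2\pi i\,\varpi_0^4\;\GG_{abcde}\,
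\dot Z^a\dot Z^b\dot Z^c\dot Z^d\dot Z^e\qquad(\dot Z^2=0).
\end{equation}

\section{$F$-Theory Approach}

\subsection{7--Brane Weights and Sum Rules}

We recall some consequences of the Torelli theorem and the surjectivity of
the period map \cite{Huy,NU}. The classes orthogonal to the fiber and the
section of (\ref{weier}) form the lattice $\Lambda$. Every $\Om\in\DD$ is
the period vector of a model (\ref{weier}) with at worst $ADE$
singularities, and this model is unique up to the action of $SL(2,\CC)$ on
$z$. Near any point of $\DD$, the pair $(f,g)$ can be chosen to depend
holomorphically on $\Om$. The roots orthogonal to $\Om$ come from reducible
fibers.

In particular, away from the root hyperplanes the differential of the
period map is onto. Its kernel has dimension $22-19=3$, and so consists of
the infinitesimal M\"obius transformations.

Suppose now that the 24 branes are distinct and that none lies at
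$z=\infty$. The two quantities to be studied are
\begin{equation}\label{QB}
Q=\sum_ir_i\dot z_i^2,\qquad
\BB=\sum_{i<j}r_ir_j\frac{(\dot z_i-\dot z_j)^5}{z_i-z_j}.
\end{equation}
The fiber over $z_i$ is $y^2=(x-x_i)^2(x+2x_i)$. Therefore
\begin{equation}\label{node}
f(z_i)=-3x_i^2,\qquad g(z_i)=2x_i^3,\qquad
r_i=\frac1{3x_i}=\Big(\frac1{2\pi i}\oint\frac{dx}y\Big)^2,
\end{equation}
where the contour encircles the node. So $r_i$ is the squared period of the
$(p,q)$ cycle that vanishes on the $i$-th brane. Each brane is measured in
its own duality frame, and no common frame is needed.

For any variation $d$ of $f$ and $g$, eq.~(\ref{node}) gives at $z=z_i$
\[
18g\,df-12f\,dg=36x_i^2\,(x_i\,df+dg),\qquad
d\DE=108x_i^3\,(x_i\,df+dg).
\]
The first expression is $r_i$ times the second. Introduce
\[
C_k(z)=\sum_i\frac{r_i\dot z_i^k}{z-z_i},\qquad k=0,1,2 .
\]
Comparing residues, and using $\dot\Delta_{\mathcal E}=-\dot z_i\DE'$ at
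$z_i$, we find
\begin{equation}\label{C01}
C_0=\frac{18gf'-12fg'}{\DE},\qquad C_1=-\frac{18g\dot f-12f\dot g}{\DE}.
\end{equation}
The numerators have degree at most 18 and 20, respectively. Hence
$C_0=O(z^{-6})$ and $C_1=O(z^{-4})$, that is,
\begin{equation}\label{sumrules}
\sum_ir_iz_i^k=0\quad(0\le k\le4),\qquad
\sum_ir_i\dot z_iz_i^k=0\quad(0\le k\le2).
\end{equation}

\subsection{M\"obius Invariance}

We claim that $Q$ depends only on $(\Om,\dot\Om)$, and that the same holds
for $\BB$ when $Q=0$. We have to check invariance under constant M\"obius
maps $z=z(w)$, and under the shifts $\dot z_i\to\dot z_i+\eps(z_i)$ with
$\eps$ a quadratic polynomial.

Under a constant map, $r_i\to z'^2r_i$ and $\dot z_i\to\dot z_i/z'$, where
$z'=dz/dw$. So $Q$ is invariant. Its invariance under the shifts is the
content of (\ref{sumrules}).

For $\BB$ we expand the fifth power and write
\begin{equation}\label{Blocal}
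\BB=\sum_{i\ne j}r_ir_j\,
\frac{\dot z_i^5-5\dot z_i^4\dot z_j+10\dot z_i^3\dot z_j^2}{z_i-z_j}
=\sum_ir_i\dot z_i^3\,
\big[\dot z_i^2\,C_0-5\dot z_i\,C_1+10\,C_2\big]_{z_i},
\end{equation}
where $[\ \cdot\ ]_{z_i}$ is the constant term of the Laurent series at
$z_i$. If $Q=0$, then $C_2=O(z^{-2})$. In that case all three differentials
$C_k\,dz^{3-k}$ are regular at infinity. They are then determined by their
polar parts, and do not depend on the choice of coordinate.

Consider a $j$-differential $\big(\rho/(z-z_i)+c+\dots\big)dz^j$. Under any
change of local coordinate, its constant term transforms as
\[
c\ \to\ z'^{\,j}\Big(c+(2j-1)\,\rho\,\frac{z''}{2z'^2}\Big).
\]
Applying this with $j=3,2,1$, the $i$-th term of (\ref{Blocal}) changes by
\begin{equation}\label{anomaly}
r_i^2\,\dot z_i^5\,\frac{z''}{2z'^2}\,\big(1\cdot5-5\cdot3+10\cdot1\big)=0 .
\end{equation}
So each term of (\ref{Blocal}) is separately independent of the coordinate.

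Next, $\BB$ is manifestly invariant under $\dot z_i\to\dot z_i+{\rm const}$.
Conjugating with constant M\"obius maps, it is invariant under the shifts
with $\eps\propto(z-b)^2$, for any $b$ that is not a brane position. These
shifts preserve $Q=0$ and span the quadratic polynomials. This proves the
claim.

Finally, the rescaling $(f,g)\to(\lambda^{-4}f,\lambda^{-6}g)$ multiplies
$\Om$ by $\lambda$ and $r_i$ by $\lambda^2$, and leaves the $z_i$ fixed.
Thus $Q$ and $\BB$ depend on $\dot\Om$ only modulo $\Om$, and have degrees
$(s,k)=(2,0)$ and $(5,1)$ in the notation of (V). Both are
$\Gamma$-invariant, since their definition uses no basis of cycles.

\subsection{Collisions of Branes}

Up to codimension two in $\DD$, branes can collide in only two ways. Away
from the root hyperplanes all fibers are irreducible, so the only possible
collision produces a cuspidal fiber, of type $II$. At a generic point of a
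root hyperplane there is one reducible fiber, of type $I_2$.\footnote{A
fiber of type $III$ requires $f=g=g'=0$ at a point, and this has
codimension two.}

Consider first a fiber of type $II$, where two mutually non-local branes
meet. No state becomes massless, so $Y$ is regular, although the two weights
in (\ref{QB}) diverge. At the collision point $z_0$ we have $f=g=0$ and
$g'\ne0$. Near $(x,z)=(0,z_0)$, the curve $x^3+fx+g=0$ is therefore a graph
$z=\zeta(x)$, with $\zeta$ holomorphic in $x$ and in the moduli. It obeys
\[
\frac{d\zeta}{dx}=-\frac{\psi(x)}{xf'+g'},\qquad
\psi(x)=3x^2+f(\zeta(x)).
\]
At the collision, $\psi=3x^2+O(x^3)$. Nearby, $\psi$ has two zeros $x_\pm$,
which give the two branes. Since $d\zeta/dx$ vanishes at these points,
\[
z_\pm=\zeta(x_\pm),\qquad \dot z_\pm=\dot\zeta(x_\pm),\qquad
r_\pm=\frac1{3x_\pm}=\frac2{\del_x\psi(x_\pm)} .
\]
For any holomorphic $h$, the sum
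$r_+h(x_+)+r_-h(x_-)=\frac1{\pi i}\oint h\,dx/\psi$ is thus regular. This
takes care of $Q$, and of the terms of $\BB$ that couple the pair to other
branes. If there are several cuspidal fibers, one uses one contour for each.

There remains the term that couples the two branes to each other. With
$\eps=x_+-x_-$ we have $r_+r_-=O(\eps^{-2})$ and
$\dot z_+-\dot z_-=O(\eps)$, while
$z_+-z_-=\int_{x_-}^{x_+}d\zeta$ is $\eps^3$ times a non-vanishing function.
Hence
\begin{equation}\label{cusp}
r_+r_-\frac{(\dot z_+-\dot z_-)^5}{z_+-z_-}=O(\eps^{-2+5-3})=O(1).
\end{equation}
By Riemann's extension theorem, $Q$ and $\BB$ are holomorphic across the
type $II$ locus.

Now consider a fiber of type $I_2$, where $z_1$ and $z_2$ meet with
$f,g\neq0$. The two branes have the same vanishing cycle. Its period
$\varpi(z)=\frac1{2\pi i}\oint dx/y$ is holomorphic and non-zero near the
collision, and $\varpi(z_i)^2=r_i$ for $i=1,2$. Transported along the
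segment between the branes, this cycle sweeps out the vanishing sphere
$\delta$. Therefore
\[
a\equiv\delta\cdot\Om=\int_{z_2}^{z_1}\varpi\,dz=(z_1-z_2)\,\omega .
\]
The mean value $\omega$ is symmetric in $z_1,z_2$, so it is a non-vanishing
holomorphic function on $\DD$ near the collision. It follows that
$z_1-z_2=a/\omega$ is holomorphic, and so are $z_1$ and $z_2$. Hence $Q$ is
regular, as are all terms of $\BB$ but one. Since
$r_1r_2=\omega^4+O(a)$, the remaining term is
\begin{equation}\label{Itwo}
r_1r_2\frac{(\dot z_1-\dot z_2)^5}{z_1-z_2}
=\frac{\dot a^5}{a}+\text{holomorphic}.
\end{equation}

\subsection{Comparison with the Heterotic Coupling}

We can now prove (\ref{metric}) and (\ref{main}). By section 3.3 and
Hartogs' theorem, $Q$ is holomorphic on all of $\DD$. By (V) it vanishes on
null directions. So $Q=h(\Om)\,\dot\Om^2$, where $h$ is a holomorphic
modular form of weight zero, and hence a constant.

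To find the constant, start from a model with an $I_2$ fiber and deform it
by $g\to g+t^2g_1$, with $g_1$ generic. At $t=0$ we have
$\dot z_1=-\dot z_2\ne0$, and the other branes are at rest. So
$Q=\frac12\dot a^2$. By the Picard--Lefschetz formula, $t\to-t$ acts on
$\Om$ as the reflection in $\delta$. So $\dot\Om=-\frac12\dot a\,\delta$
and $\dot\Om^2=-\frac12\dot a^2$. Thus $Q=-\dot\Om^2$, which is
(\ref{metric}).\footnote{By the residue theorem, $-Q$ is generically the
sum of the residues of $C_1^2\,dz/C_0$ at the 18 zeros of $C_0$, which are
the critical points of $\tau_s(z)$. In this form (\ref{metric}) is closely
related to the orthogonal basis of primitive $(1,1)$ classes that
Shepherd-Barron attaches to these points \cite{SB}.}

The condition $Q=0$ therefore means that $\dot\Om$ is null. By section 3.2,
$\BB$ is well defined on null directions and has property (a). By
(\ref{cusp}), (\ref{Itwo}) and (\ref{poles}), the difference $\BB-Y$ is
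holomorphic outside a set of codimension two, and hence everywhere. By (V)
it vanishes:
\begin{equation}\label{BY}
Y(\Om;\dot\Om)=\BB\qquad\text{for all null }\dot\Om .
\end{equation}
Together with (\ref{YG}), this proves (\ref{main}).

\subsection{The Complete $F^4$ Couplings}

We next recover $\Delta$ from $\BB$. Let $\Om$ lie off the root
hyperplanes, let $u\in H_\Om$ be null, and normalize
$\Om\cdot\bar\Om=-u\cdot\bar u=1$. The vectors $\Om_t=\Om+tu$ with $|t|<1$
are the periods of a family of $K3$ surfaces whose tangent is everywhere
null. The vector
\[
u_t=u+\bar t\,\Om=(1-|t|^2)\,u+\bar t\,\Om_t
\]
is null and lies in $H_{\Om_t}$. It obeys $\del_tu_t=0$, and one checks that
$\del_tM_p^2=m^\vee\,(p\cdot u_t)/(1-|t|^2)$. For
$\Phi(t)=\Delta(\Om_t;u_t)$, eq.~(\ref{integrals}) and property (a) then
give
\begin{equation}\label{dPhi}
\del_t\Phi=-\frac{2\,Y(\Om_t;u_t)}{1-|t|^2}=-2\,(1-|t|^2)^4\,Y(\Om_t;u).
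\end{equation}
The singularities of $\Phi$ are isolated and logarithmic, so the
Cauchy--Pompeiu formula applies:
\[
\Phi(0)=\frac1{2\pi}\int_0^{2\pi}\Phi(Re^{i\theta})\,d\theta
-\frac1\pi\int_{|t|<R}\frac{d^2t}{\bar t}\,\del_t\Phi ,
\]
where $d^2t$ is the area element. We show in Appendix A that the first term
tends to zero along a sequence $R\to1$, and that the second converges
absolutely. With (\ref{BY}) we obtain
\begin{equation}\label{disc}
\Delta(\Om;u)=\frac2\pi\int_{|t|<1}\frac{d^2t}{\bar t}\,(1-|t|^2)^4
\sum_{i<j}r_ir_j\frac{(\dot z_i-\dot z_j)^5}{z_i-z_j}.
\end{equation}
Here $z_i$ and $r_i$ belong to the surface with periods $\Om_t$, and the
dot is $d/dt$.

This gives the traceless part of $\Delta_{abcd}$. The traces follow from
(\ref{ward}). Decompose into harmonic polynomials in $u$,
\[
\Delta=\Delta_4+u^2\Delta_2+(u^2)^2\Delta_0,\qquad
Y=Y_5+u^2Y_3+(u^2)^2Y_1 .
\]
Let $\dv=\del^a\nabla_a$ and $\dvb=\del^a\bar\nabla_a$, where
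$\del_a=\del/\del u^a$ and indices are raised with the intersection form on
$H_\Om$. If $h$ is harmonic of degree $d$, the harmonic part of $u_ah$ is
$u_ah-u^2\del_ah/(16+2d)$. Acting on it with $\del^a$ gives $\kappa_dh$,
where
\[
\kappa_d=18+d-\frac d{8+d},
\]
whereas $\del^a$ annihilates $\del_ah$. Taking harmonic components of
(\ref{ward}) and contracting, we find
\[
\dv\Delta_4=-\tfrac45\kappa_3Y_3,\quad
\dvb Y_3=\tfrac52\kappa_2\Delta_2,\quad
\dv\Delta_2=-\tfrac85\kappa_1Y_1,\quad
\dvb Y_1=5\kappa_0\Delta_0 .
\]
Therefore
\begin{equation}\label{traces}
\Delta_2=-\frac5{4104}\,\dvb\dv\Delta_4,\qquad
\Delta_0=-\frac1{2720}\,\dvb\dv\Delta_2 .
\end{equation}
Equations (\ref{disc}) and (\ref{traces}) express every component of the
one-loop tensor through the periods and the singular fibers of elliptic
$K3$ surfaces.

\subsection{Enhanced Gauge Symmetry and 7--Planes}

Let $\DD_G\subset\DD$ be a locus with non-abelian gauge group $G$. Near a
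generic point of $\DD_G$, the branes are grouped into 7--planes of fixed
Kodaira types, at positions $z_\sigma$. We count single branes among the
planes. From the rational functions (\ref{C01}) we define
\[
r_\sigma=\Res_{z_\sigma}C_0,\qquad
\mu_\sigma=\Res_{z_\sigma}(z-z_\sigma)C_0,\qquad
\nu_\sigma=\Res_{z_\sigma}(C_1-\dot z_\sigma C_0),
\]
and, with these coefficients held fixed,
\[
D_\sigma=r_\sigma+\mu_\sigma\frac\del{\del z_\sigma}
+\nu_\sigma\frac\del{\del\dot z_\sigma}.
\]
In Appendix B we take the limit of (\ref{metric}) and (\ref{BY}). For
$\dot\Om$ tangent to $\DD_G$ we find
$-\dot\Om^2=\sum_\sigma D_\sigma\dot z_\sigma^2$, and if this vanishes,
\begin{equation}\label{planes}
Y(\Om;\dot\Om)=\sum_{\sigma<\sigma'}D_\sigma D_{\sigma'}\,
\frac{(\dot z_\sigma-\dot z_{\sigma'})^5}{z_\sigma-z_{\sigma'}} .
\end{equation}
So a 7--plane acts as a point source with dipole moments, and has no
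self-interaction. For a stack of $n$ mutually local branes the dipole
moments vanish, and $r_\sigma$ is $n$ times the weight (\ref{weights}).

The formula simplifies if all composite planes are at rest. Expand the
fifth power as in (\ref{Blocal}). Since $D_\sigma$ is of first order, a
plane at rest drops out of every term that contains $\dot z_\sigma^2$. Hence
$Y$ is given by the last expression in (\ref{Blocal}), summed over the
single branes only. In it, $C_0$ and $C_1$ are still given by (\ref{C01}),
and $C_2\,dz$ has poles only at the single branes.

\subsection{Example A: $E_8\times E_8$ Gauge Symmetry}

This example checks our formulas, including sign and normalization, against
a known heterotic result. Take $f=-3s^2z^4$ and $g=z^5(z^2+\beta z+1)$. With
$j_T=J(T)/1728$ and $j_U=J(U)/1728$, the mirror map is \cite{CCLM,LS}
\[
s^6=j_Tj_U,\qquad \beta^2=4(j_T-1)(j_U-1).
\]
Put $j_T=\cosh^2\phi$ and $j_U=\cosh^2\chi$, with
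$s^3=\cosh\phi\cosh\chi$ and $\beta=2\sinh\phi\sinh\chi$.

The $E_8$--planes are at rest at $z=0,\infty$. By (\ref{anomaly}) we may
evaluate (\ref{Blocal}) in the coordinate $w=\ln z$. The discriminant is
$27z^{12}[(2\cosh w+\beta)^2-4s^6]$, so the four single branes have
\[
w_{1,2}=\pm(\phi-\chi),\quad r_{1,2}=\frac1{3s};\qquad
w_{3,4}=i\pi\pm(\phi+\chi),\quad r_{3,4}=-\frac1{3s}.
\]
Equation (\ref{metric}) becomes
$\frac8{3s}\dot\phi\dot\chi=2\varpi_0^2\,\dot T\dot U$. It shows that
$\del_T$ is null, and that $\varpi_0^2=\frac4{3s}\phi_T\chi_U$, where
$\phi_T=d\phi/dT$ and $\chi_U=d\chi/dU$.

In the coordinate $w$, the three functions $C_k$ are periodic and vanish as
$\re w\to\pm\infty$. For $C_0$ and $C_1$ this follows from (\ref{C01}), and
for $C_2$ from its regularity at the planes. Hence
$C_k=\frac12\sum_jr_j\dot w_j^k\coth\frac12(w-w_j)$. For $\dot\phi=1$,
$\dot\chi=0$ we get
\begin{align*}
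Y&=\frac12\sum_{i<j}r_ir_j(\dot w_i-\dot w_j)^5\coth\frac{w_i-w_j}2\\
&=\frac{16}{9s^2}\big[\coth(\phi-\chi)+\coth(\phi+\chi)-2\tanh\phi\big]
=\frac{32}{9s^2}\,\frac{j_U\tanh\phi}{j_T-j_U}.
\end{align*}
The identity $\del_T\ln J=-2\pi iE_6/E_4$ gives
$\phi_T\tanh\phi=-i\pi E_6(T)/E_4(T)$ and $\phi_T^2=-\pi^2E_4(T)$, and
likewise $\chi_U^2=-\pi^2E_4(U)$. Therefore
\begin{equation}
\GG_{TTTTT}=\frac{\phi_T^5\,Y}{-2\pi i\,\varpi_0^4}
=\frac{E_6(T)\,E_4(U)^2}{[J(T)-J(U)]\,\eta(U)^{24}} .
\end{equation}
This is the coupling that was obtained in \cite{LS} from the one-loop
integral.

\subsection{Example B: $SO(8)^4$ Gauge Symmetry}

Here $f=\alpha h^2$ and $g=\beta h^3$, where $h(z)$ is a quartic. From
(\ref{C01}),
\[
C_0=0,\qquad
C_1=-\frac{18\beta\dot\alpha-12\alpha\dot\beta}
{(4\alpha^3+27\beta^2)\,h(z)} .
\]
So $r_\sigma=\mu_\sigma=0$ and $\nu_\sigma\propto\dot\tau_s/h'(z_\sigma)$.
The null condition becomes
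$\dot\tau_s\sum_\sigma\dot z_\sigma/h'(z_\sigma)=0$. If the first factor
vanishes, all $D_\sigma$ are zero. If the second vanishes, the cross-ratio
of the planes is constant to first order, and we may take all
$\dot z_\sigma=0$. In both cases (\ref{planes}) gives $Y=0$. This agrees
with the triviality of the prepotential found for this model in \cite{LS}.

\subsection{Example C: The CHL String}

The eight-dimensional CHL string \cite{CHL} is conjectured to be dual to
$F$-theory on a $K3$ with a frozen $I_4^*$ fiber \cite{Witten}. We show that
(\ref{planes}), applied to this fiber and the 14 remaining branes, gives its
five-point coupling.

The one-loop couplings of the CHL string \cite{BCP} are given by
(\ref{integrals}) with three changes. The lattice is
$\Lambda_c=\Lambda_{1,1}\oplus\Lambda_{1,1}(2)\oplus E_8(-2)$, the function
$\eta^{24}$ is replaced by $\eta(\tau)^8\eta(2\tau)^8$, and the integral
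runs over a fundamental domain of $\Gamma_0(2)$. The arguments of sections
2.1 and 2.2 apply at both cusps, and define a meromorphic coupling
$Y_{\rm CHL}$.

The cusp at infinity gives a pole $(p\cdot v)^5/(p\cdot\Om)$ for each pair
$\pm p\in\Lambda_c$ with $p^2=-2$. The other cusp gives such a pole for each
pair $\pm p\in\Lambda_c^*$ with $p^2=-1$. Its coefficient is
$2^4\cdot2^{-5}\cdot2=1$, the three factors coming from the
$\eta$-functions, the volume of $\Lambda_c$ and the width of the cusp.

The rescaled charge lattice $\Lambda_c^*(2)$ is isomorphic to
$N=\Lambda_{2,2}\oplus D_8(-1)$ \cite{Mikhailov}, which is the orthogonal
complement in $\Lambda$ of the $D_8$ lattice of the $I_4^*$ fiber. Under this
isomorphism $\Lambda_c$ becomes $2N^*$. We identify the period vectors as
linear functions on the charge lattice. The polar terms of $Y_{\rm CHL}$ are
then
\begin{equation}\label{chl}
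\frac{(\delta\cdot v)^5}{\delta\cdot\Om}\quad
(\delta\in N,\ \delta^2=-2),\qquad
\frac{(2\ell\cdot v)^5}{2\ell\cdot\Om}
=16\,\frac{(\ell\cdot v)^5}{\ell\cdot\Om}\quad(\ell\in N^*,\ \ell^2=-1).
\end{equation}

Compare this with $Y$ on the $SO(16)$ locus. A root of $\Lambda$ has the
form $\ell+\ell'$, with $\ell\in N^*$ and $\ell'$ a weight of $D_8$. It
gives a pole on the locus only if $\ell^2<0$. Then $\ell'$ is either zero or
one of the 16 weights of the vector representation. Conversely, any
$\ell\in N^*$ with $\ell^2=-1$ lies in the unique class of odd norm, which
is glued to the vector class. So it comes from exactly 16 roots. Hence the
restriction of $Y$ also has the polar terms (\ref{chl}). Both couplings are
invariant under a finite index subgroup of the duality group of $N$. By (V)
with $n=10$ they are equal, and $Y_{\rm CHL}$ is given by (\ref{planes}).

\section{Conclusions}

We have obtained the prepotential (\ref{prep}), and the one-loop $F^4$
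couplings of the 18 vector multiplets, from the geometry of a generic
elliptic $K3$. In this setting the IIB coupling varies over the base and
cannot be made weak everywhere. The infinite sum over BPS charges on the
heterotic side equals a sum over $\binom{24}2=276$ pairs of branes. This
gives a precise form to the proposal of \cite{LS} that the mirror map trades
towers of stretched open strings for distances in the $z$--plane.

The computation also shows why a $K3$ surface should carry a coupling with
five legs. With a lower power of $\dot z_i-\dot z_j$, the term (\ref{cusp})
would diverge when two non-local branes collide. With the fifth power it is
finite, and the coordinate anomaly (\ref{anomaly}) cancels as well. No
auxiliary five-fold was needed, and our results do not decide whether the
one conjectured in \cite{LSW1,LSW2} exists.

Some questions remain. We have proved (\ref{main}) as an identity between
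two independently defined quantities, but we have not derived its right-hand
side from a 7--brane action. It is tempting to attribute the three terms of
(\ref{Blocal}) to the exchange of $C^{(0)}$, $C^{(2)}$ and $C^{(4)}$ with
their duals, but this is only an interpretation. We have also not treated
the couplings of the graviton and the graviphotons. It would be interesting
to know whether they too are finite sums over the singular fibers.

\appendix
\section{Estimates on Null Discs}

We justify the limit $R\to1$ in section 3.5. Call a pair $(\Om,u)$, with
$u\in H_\Om$ null, normalized if $\Om\cdot\bar\Om=-u\cdot\bar u=1$. Then
$|p\cdot u|$ and $|m^\vee|$ are at most $\|p\|$. Below, $C$ denotes
constants that do not depend on the pair.

Split the integrals (\ref{integrals}) at $\tau_2=1$. In the lower region
each $p$ contributes at most $Ce^{-\|p\|^2}$. In the upper region the same
bound holds for $p^2\ge0$, by (\ref{bound}), and for roots with
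$M_\delta\ge1$. The remaining roots have $\|\delta\|^2<6$. Each contributes
at most $C|\delta\cdot u|^4(1+\ln M_\delta^{-1})$ to $\Delta$, and at most
$|\delta\cdot u|^5/M_\delta$ to $Y$. Thus
\begin{equation}\label{Abound}
|\Delta|+|Y|\le C\sum_pe^{-\|p\|^2}
+C\sum_{M_\delta<1}\frac{|\delta\cdot u|}{|\delta\cdot\Om|}.
\end{equation}

Put $a=p\cdot\Om$ and $b=p\cdot u$, and let $p_\perp$ be the component of
$p$ orthogonal to $\Om,\bar\Om,u,\bar u$. At $t=|t|e^{i\theta}$ the norm is
\begin{equation}\label{Anorm}
\|p\|_t^2=\frac{1+|t|}{1-|t|}\,|a+e^{i\theta}b|^2
+\frac{1-|t|}{1+|t|}\,|a-e^{i\theta}b|^2-p_\perp^2 .
\end{equation}
Let $S(t)$ be the left-hand side of (\ref{Abound}) for the normalized pair
$(\Om_t,u_t)/\sqrt{1-|t|^2}$. On the disc $|t|<\frac12$, the norm
(\ref{Anorm}) differs from $\|p\|_0^2$ by a factor of at most 3. The mean of
$|b+\bar ta|/|a+tb|$ over this disc is bounded independently of $(a,b)$.
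So the mean of $S$ over the disc is at most $C\,\Theta(0)$, where
\[
\Theta(t)=\sum_pe^{-\|p\|_t^2/3}.
\]
Starting instead from the pair at $t_0$, the mean of $S$ over the hyperbolic
disc of the same radius around $t_0$ is at most $C\,\Theta(t_0)$.

To bound $\Theta(t)$, replace the first coefficient in (\ref{Anorm}) by 1.
This increases the sum. The new quadratic form is at most $\|p\|_0^2$, so
its square root varies by a bounded amount over a lattice cell, and the sum
is bounded by a Gaussian integral. Only two real directions have a small
coefficient. Hence $\Theta(t)=O\big((1-|t|)^{-1}\big)$, for fixed $\Om$.

By homogeneity and (\ref{dPhi}),
\[
|\Phi|\le(1-|t|^2)^2\,S,\qquad |\del_t\Phi|\le2\,(1-|t|^2)\,S .
\]
So the local means of $|\Phi|$ are $O(1-|t|)$, and those of $|\del_t\Phi|$
are bounded. Cover each annulus $2^{-k-1}<1-|t|<2^{-k}$ by hyperbolic discs
of the above radius, with bounded overlap. It follows that $\del_t\Phi$ is
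integrable, and that the $k$-th annulus contains a circle on which the mean
of $|\Phi|$ is $O(2^{-k})$. These are the two statements we needed.

\section{The Limit of Coincident Branes}

We derive (\ref{planes}). Let $(f,g)$ depend holomorphically on local
coordinates $t$ of $\DD_G$, with no plane at $z=\infty$. Choose generic
fixed polynomials $f_1,g_1$, and deform to
\[
f_\eps=f+\eps^2f_1,\qquad g_\eps=g+\eps^3g_1 .
\]
For small $\eps\ne0$ there are 24 distinct branes. It suffices to work near
a generic $t$, since (\ref{planes}) is an analytic identity. There the
positions $z_i$ are holomorphic in $t$ and in a root of $\eps$, by Puiseux's
theorem. The same holds for the periods $\Om_\eps$, by simultaneous
resolution of the $ADE$ singularities \cite{Brieskorn}.

If $z_i\to z_\sigma$, we write $i\in\sigma$ and $\zeta_i=z_i-z_\sigma$. For
generic $t$, each of the quantities $\zeta_i$, $z_i-z_j$ and
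$\delta\cdot\Om_\eps$, with $\delta$ a root of $G$, is a power of $\eps$
times a non-vanishing function. Hence for any bounded $\dot t$,
\begin{equation}\label{Bdots}
\dot\zeta_i=O(\zeta_i),\qquad \dot z_i-\dot z_j=O(z_i-z_j),\qquad
\delta\cdot\dot\Om_\eps=O(\delta\cdot\Om_\eps).
\end{equation}

Let $\dot\Om$ be null, tangent to $\DD_G$ and not proportional to $\Om$. The
intersection form on the tangent space of $\DD_G$ is non-degenerate modulo
$\Om$. So we can change $\dot t$, by an amount that tends to zero with
$\eps$, so as to make $\dot\Om_\eps$ null. Then (\ref{BY}) holds for
$\eps\ne0$. By (\ref{Bdots}), the polar terms in (\ref{poles}) tend to zero.
Thus the left-hand side of (\ref{BY}) tends to $Y(\Om;\dot\Om)$. It remains
to find the limit of $\BB$.

We first show that
\begin{equation}\label{Bsmall}
r_i\zeta_i^2\to0 .
\end{equation}
At a fiber of type $I_n$ the $r_i$ are bounded, and there is nothing to
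prove. At any other singular fiber, let
$k=\min(3\,\mathrm{ord}f,\,2\,\mathrm{ord}\,g)$. Then $k\le10$, since the
singularity is of $ADE$ type. Suppose that $x_i=o(|\zeta_i|^{k/6})$. Then
(\ref{node}) gives, at $z=z_i$,
\[
\eps^2f_1=-f+o(|\zeta_i|^{k/3}),\qquad \eps^3g_1=-g+o(|\zeta_i|^{k/2}).
\]
Eliminating $\eps$, we get $g_1^2f^3+f_1^3g^2=o(|\zeta_i|^k)$. But for
generic $f_1,g_1$ this polynomial vanishes at $z_\sigma$ to order exactly
$k$, which is a contradiction. Hence $r_i=O(|\zeta_i|^{-k/6})$, and
(\ref{Bsmall}) follows.

Next, the sums of $r_i$, $r_i\zeta_i$ and $r_i\dot\zeta_i$ over $i\in\sigma$
are integrals of $C_0$, $(z-z_\sigma)C_0$ and $C_1-\dot z_\sigma C_0$ around
a fixed small circle. By (\ref{C01}) they converge:
\begin{equation}\label{Bmoments}
\sum_{i\in\sigma}r_i\to r_\sigma,\qquad
\sum_{i\in\sigma}r_i\zeta_i\to\mu_\sigma,\qquad
\sum_{i\in\sigma}r_i\dot\zeta_i\to\nu_\sigma .
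\end{equation}
For holomorphic $h(z,\dot z)$, Taylor's formula and
(\ref{Bdots})--(\ref{Bmoments}) now give
\[
\sum_{i\in\sigma}r_i\,h(z_i,\dot z_i)\to D_\sigma h(z_\sigma,\dot z_\sigma),
\]
locally uniformly in any further arguments of $h$. With $h=\dot z^2$ this
gives the limit of (\ref{metric}). Applied twice, it shows that the terms of
$\BB$ which join different planes tend to the right-hand side of
(\ref{planes}).

Finally we show that the terms inside one plane tend to zero. If $\zeta_i$
and $\zeta_j$ are of the same order in $\eps$, their term is
$O(r_i\zeta_i^2\cdot r_j\zeta_j^2)$ by (\ref{Bdots}), and it vanishes in the
limit. For the other pairs, fix $i$, and let $\sum'$ run over those
$j\in\sigma$ with $\zeta_j=o(\zeta_i)$. Expanding in $\zeta_j$ and
$\dot\zeta_j$, the sum of these terms is bounded by a constant times
\[
|r_i\zeta_i^2|\,\Big(\big|\zeta_i^2{\textstyle\sum'}r_j\big|
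+\big|\zeta_i{\textstyle\sum'}r_j\zeta_j\big|
+\big|\zeta_i{\textstyle\sum'}r_j\dot\zeta_j\big|
+{\textstyle\sum'}|r_j\zeta_j^2|\Big).
\]
In the first three terms, write $\sum'$ as the full sum over $\sigma$ minus
the sum over those $l$ with $\zeta_i=O(\zeta_l)$. The full sums are bounded
by (\ref{Bmoments}), and are multiplied by powers of $\zeta_i\to0$. Each
subtracted term is $O(r_l\zeta_l^2)$. By (\ref{Bsmall}) the whole expression
tends to zero. This completes the derivation of (\ref{planes}).

\end{document}
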